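\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[hcentering,vcentering,total={5.9in,8.4in}]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathbb{C}P^2}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Symplectic handles in weighted projective planes]{Symplectic handles in weighted projective planes and homology balls in $\cp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etnyre, Min, Piccirillo and Roy showed that the three rational homology balls of a Markov triple appear as sub-handlebodies of a symplectic handle decomposition of $\cp$. We give a short proof. A single Morse function on a weighted projective plane displays Gay's convex-concave handle together with the Weinstein pieces on either side of it, and the image of a line identifies the resulting closed manifold. No classification of contact structures, Kirby calculus or gauge theory is used.
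\end{abstract}

\maketitle

\section{Introduction}

Weinstein handles \cite{Wei} build symplectic $4$-manifolds with convex boundary, and upside down they build on concave boundaries. To obtain a closed manifold one must pass from the first kind of boundary to the second. Gay \cite{Gay02} found a $2$-handle that does this. The difficulty in using it is that one has to recognize the contact manifold it produces, and then the closed manifold obtained by filling that contact manifold.

Etnyre, Min, Piccirillo and Roy \cite{EMPR} overcame both problems for the rational homology balls that Vianna \cite{Via} had embedded in $\cp$. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem~1.1]{EMPR}}]\label{thm:main}
Let $(p_1,p_2,p_3)$ be a Markov triple. There are integers $q_1,q_2,q_3$ such that the rational homology balls $B_{p_i,q_i}$ have pairwise disjoint symplectic embeddings in $\cp$. Moreover, $\cp$ has an explicit symplectic handle decomposition containing the Weinstein handle decompositions of the three balls as sub-decompositions. It is obtained from $B_{p_3,q_3}$ by attaching one convex-concave $2$-handle, one concave $3$-handle, and then $B_{p_1,q_1}$ and $B_{p_2,q_2}$ upside down.
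\end{theorem}

The terms are defined in Section~\ref{sec:prelim}. The integers $q_i$ are given in Lemma~\ref{lem:markov}, and the framed attaching circle of the convex-concave handle in Theorem~\ref{thm:pants}.

In \cite{EMPR} the new contact boundary is recognized using rational open books, transverse surgery, convex surfaces and non-loose torus knots. The diffeomorphism type of the closed manifold is then found in three ways: by horizontal handle decompositions, by induction on the Markov tree, and by almost toric fibrations. In each case Taubes' theorem \cite{Tau} identifies the symplectic form.

Our proof finds the handle inside a space that is already closed, so that there is no contact manifold to recognize. This space is the weighted projective plane $N=\mathbb P(p_1^2,p_2^2,p_3^2)$. The complement of one of its three vertices is a disc bundle over the opposite coordinate line. In terms of this bundle we write down a function $f$ and two Liouville forms, one adapted to $\{f<0\}$ and the other to $\{f>0\}$. Around the index $2$ critical point of $f$, these are exactly the formulas that define Gay's handle. Replacing the three vertices by rational homology balls therefore gives a closed manifold with the required handles. A line in $\cp$ maps to an immersed holomorphic sphere in $N$ that misses the vertices. This sphere survives the replacement, and a theorem of McDuff \cite{McD92} shows that the result is the standard $\cp$. Apart from that theorem, we use only standard facts, including Weinstein handle theory and the Weinstein structure on $B_{p,q}$.

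Several ingredients come from earlier work. The shape of the decomposition is that of \cite{EMPR}. The orbifold $N$ is familiar as a degeneration of $\cp$ \cite{HP} and is used in this setting by Evans and Smith \cite{ES}, although we do not use the degeneration. Exchanging its singular points for rational balls is a form of the rational blowdown \cite{Sym}. The disc bundle model is Biran's \cite{Bir}. The coordinates in Lemma~\ref{lem:chart} are those of Opshtein \cite[Lemma~2.1]{Ops07}, who also studies Liouville forms on such bundles \cite{Ops13}. Gay \cite{Gay03} used his handles to build neighborhoods of symplectic surfaces. Closest in spirit is the work of Chen \cite{Chen}, who recognizes the boundaries produced by Gay's handles through a study of circle-invariant contact structures. Our construction has the same symmetry, but avoids the recognition step.

\smallskip
\noindent{\bf Organization.}
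Section~\ref{sec:prelim} contains definitions and background. In Section~\ref{sec:construction} we decompose a weighted projective plane into handles and build a closed symplectic manifold for each Markov triple. In Section~\ref{sec:identify} we identify this manifold and prove Theorem~\ref{thm:main}.

\smallskip
\noindent{\bf Conventions.}
The manifold $\cp$ carries the Fubini--Study form $\omega_{FS}$. As usual, the Liouville form of a Weinstein domain may be multiplied by a positive constant, and collars (pieces of a symplectization) may be inserted between handles. The Liouville field $V$ of a primitive $\lambda$ of $\omega$ is defined by $\iota_V\omega=\lambda$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Markov triples}
A \emph{Markov triple} is a solution in positive integers of
\[
p_1^2+p_2^2+p_3^2=3p_1p_2p_3 .
\]
Its entries are pairwise coprime \cite[Chapter~3]{Aig}. None is divisible by $3$, because if $3$ divided $p_i$ it would divide $p_j^2+p_k^2$, and hence both $p_j$ and $p_k$. Here and below, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

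\begin{lemma}\label{lem:markov}
Define $1\le q_i\le p_i$ by $p_jq_i\equiv 3p_k \pmod{p_i}$. Then $q_i$ is coprime to $p_i$, and
\[
p_j^2\,(p_iq_i-1)\equiv p_k^2 \pmod{p_i^2}.
\]
\end{lemma}

\begin{proof}
The first claim holds because $3p_k$ is coprime to $p_i$. Modulo $p_i^2$, the left side of the congruence is $3p_ip_jp_k-p_j^2=p_i^2+p_k^2$.
\end{proof}

\subsection{Symplectic handles}\label{subsec:handles}
A \emph{Weinstein cobordism} is a compact cobordism with a Liouville form and a Morse function $h$ that has the two ends as regular level sets. The Liouville field $V$ must be gradient-like, meaning that $Vh\ge\epsilon(|V|^2+|dh|^2)$ for some $\epsilon>0$. Each critical point of index $k$ contributes a Weinstein $k$-handle \cite{Wei}, \cite[Chapter~11]{CE}. In the terminology of \cite{EMPR} this is a \emph{convex $k$-handle}, and upside down it is a \emph{concave $(4-k)$-handle}.

We next recall Gay's handle \cite{Gay02}, \cite[Section~2.6]{EMPR}. Give $\C^2$ the coordinates $(\sqrt{2x}\,e^{i\theta},\sqrt{2y}\,e^{i\phi})$, the form $dx\wedge d\theta+dy\wedge d\phi$, and the Morse function $f=y-x$. For positive integers $C$ and $D$, consider the primitives
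\begin{equation}\label{eq:gay}
\lambda_-=(x-C)\,d\theta+y\,d\phi,\qquad \lambda_+=x\,d\theta+(y-D)\,d\phi ,
\end{equation}
defined on $\{x>0\}$ and $\{y>0\}$ respectively. Their Liouville fields are
\[
V_-=(x-C)\bd_x+y\,\bd_y,\qquad V_+=x\,\bd_x+(y-D)\bd_y .
\]
The dilating and contracting fields of \cite{EMPR} are $X_-=V_-$ and $X_+=-V_+$. On $\{x<C\}$, the function $s=Cy/(C-x)$ is constant along the flow lines of $V_-$. Choose constants
\[
-C<c_-<0<c_+<s_0<D,
\]
and a smooth nonincreasing function $c\colon[0,\infty)\to[c_-,c_+]$ that equals $c_+$ near $[0,c_+]$ and $c_-$ near $[s_0,\infty)$. Gay's \emph{convex-concave $2$-handle} is
\begin{equation}\label{eq:H}
H=\{\,x<C,\ \ s\le s_0,\ \ c_-\le f\le c(s)\,\}.
\end{equation}
See Figure~\ref{fig:handle}. Its attaching region is the solid torus $H\cap\{f=c_-\}$, whose core is a transverse knot. Its free boundary $H\cap\{f=c(s)\}$ starts in the level set $\{f=c_+\}$ and descends to the attaching region, the interpolation being guided by $V_-$. The handle is attached to a convex boundary whose Liouville form matches $\lambda_-$. One requires that $\lambda_+$ extend along the whole new boundary and make it concave.

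\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1]
\fill[gray!30] (0,0)--(1.5,0)--(3.05,1.55)
  .. controls (2.75,1.25) and (0.9,1.7) .. (0.5,1.3)--(0,0.8)--cycle;
\draw[->] (0,0)--(6.7,0) node[right] {$x$};
\draw[->] (0,0)--(0,4.5) node[above] {$y$};
\draw[dashed] (6,0)--(0,4);
\draw[thick] (1.5,0)--(3.3,1.8);
\draw[thick] (0,0.8)--(0.5,1.3) .. controls (0.9,1.7) and (2.75,1.25) .. (3.05,1.55);
\node at (1.1,0.7) {$H$};
\node at (3.7,0.65) {$N_-$};
\node at (0.95,2.35) {$N_+$};
\node[below] at (1.5,0) {$-c_-$};
\node[below] at (6,0) {$C$};
\node[left] at (0,0.8) {$c_+$};
\node[left] at (0,4) {$s_0$};
\node[right] at (2.3,2.8) {$s=s_0$};
\end{tikzpicture}
\caption{Gay's handle. In Section~\ref{sec:construction} the whole region under the dashed line is found in a weighted projective plane, where $H$ lies between the pieces $N_-$ and $N_+$.}
\label{fig:handle}
\end{figure}

\begin{definition}[\cite{EMPR}]
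A \emph{symplectic handle decomposition} of a symplectic $4$-manifold is a decomposition into convex, convex-concave and concave handles.
\end{definition}

\subsection{Rational homology balls}\label{subsec:balls}
For coprime $p$ and $q$, let $\Z_{p^2}$ act on $\C^2$ with weights $(1,pq-1)$. The link of the quotient is the lens space $L(p^2,pq-1)$, and the radial Liouville form induces its standard contact structure $\xi_{std}$. The rational homology ball $B_{p,q}$ is the Milnor fiber of a smoothing of this quotient. It is a Weinstein domain with contact boundary $(L(p^2,pq-1),\xi_{std})$, and it has a Weinstein handle decomposition with one handle of each index $0$, $1$ and $2$ \cite[Section~3]{LM}. When $p=1$ it is the $4$-ball and the last two handles cancel. Our argument applies to any Weinstein handle decomposition of $B_{p,q}$ with this contact boundary.

\subsection{Weighted projective planes}\label{subsec:wpp}
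Let $a_1,a_2,a_3$ be pairwise coprime positive integers. On $\C^3$ write $z_i=\sqrt{2\mu_i}\,e^{i\theta_i}$ and $\lambda=\sum\mu_i\,d\theta_i$. The \emph{weighted projective plane} is
\[
N=\mathbb P(a_1,a_2,a_3)=\{a_1\mu_1+a_2\mu_2+a_3\mu_3=a_1a_2a_3\}/S^1 ,
\]
where the circle action is generated by $\sum a_i\bd_{\theta_i}$. The form $d\lambda$ descends to a symplectic form $\omega$. It is K\"ahler for the complex structure given by $N=(\C^3\setminus0)/\C^*$, where $\C^*$ acts with weights $a_i$. The space $N$ is smooth away from the three \emph{vertices} $v_i=\{z_j=z_k=0\}$.

The form $\lambda-a_ja_k\,d\theta_i$ is invariant and vanishes on the generator of the action. So it descends to a primitive $\lambda_i$ of $\omega$ on $\{z_i\neq0\}$. Making $z_i$ real and positive identifies $\{z_i\ne0\}$ with the quotient of an open ellipsoid in $\C^2$ by $\Z_{a_i}$, acting with weights $(a_j,a_k)$. In this chart
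\begin{equation}\label{eq:radial}
\lambda_i=\mu_j\,d\theta_j+\mu_k\,d\theta_k
\end{equation}
is the radial Liouville form. Thus, if $U_i$ is the image of a smaller ellipsoid centered at $v_i$, then $\bd U_i$ is the lens space $S^3/\Z_{a_i}$ with its standard contact structure.

\section{Handlebody construction in a weighted projective plane}\label{sec:construction}

In Section~\ref{subsec:forms} we extend the function $f$ and the forms \eqref{eq:gay} over a weighted projective plane. We read off the handles in Section~\ref{subsec:pants} and glue in the rational balls in Section~\ref{subsec:closed}. Until then, $a_1,a_2,a_3$ are arbitrary pairwise coprime weights. Put
\[
C=a_1a_2,\qquad D=a_3,
\]
and fix $c_\pm$, $s_0$ and $c$ as in Section~\ref{subsec:handles}.

\subsection{Two Liouville forms}\label{subsec:forms}
Let $x=\mu_3\colon N\to[0,C]$. This function equals $C$ only at $v_3$. Its zero set $E=\{z_3=0\}$ is a sphere through $v_1$ and $v_2$, with area form $\sigma=\omega|_E$. Away from $v_3$, write
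\[
(z_1,z_2)=\sqrt{1-x/C}\;(\hat z_1,\hat z_2),\qquad \hat\mu_i=\tfrac12|\hat z_i|^2 .
\]
Then $a_1\hat\mu_1+a_2\hat\mu_2=CD$, so $\pi[z]=[\hat z_1:\hat z_2:0]$ defines a map $\pi\colon N\setminus\{v_3\}\to E$. It is an orbifold bundle of open discs with fiber coordinate $z_3$, and an ordinary disc bundle away from $v_1$ and $v_2$. Set
\[
\hat\lambda=\hat\mu_1\,d\theta_1+\hat\mu_2\,d\theta_2,\qquad \alpha=d\theta_3-\hat\lambda/C .
\]
The form $\alpha$ is invariant and vanishes on $\sum a_i\bd_{\theta_i}$. It descends to a connection form for the bundle, with $d\alpha=-\pi^*\sigma/C$. Since $\lambda=x\,d\theta_3+(1-x/C)\hat\lambda=x\alpha+\hat\lambda$, we have
\begin{gather}
\omega=dx\wedge\alpha+(1-x/C)\,\pi^*\sigma,\label{eq:omega}\\
\lambda_3=(x-C)\alpha,\qquad \lambda_i=x\alpha+\pi^*(\lambda_i|_E)\quad(i=1,2).\label{eq:lambdas}
\end{gather}

The functions $t=\mu_2/a_1=D-\mu_1/a_2$ and $\psi=a_1\theta_2-a_2\theta_1$ identify $E\setminus\{v_1,v_2\}$ with $(0,D)\times S^1$. In these coordinates
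\[
\lambda_1|_E=t\,d\psi,\qquad \lambda_2|_E=(t-D)\,d\psi .
\]
In particular $E$ has area $2\pi D$. The next lemma interpolates between these two primitives, at the cost of one pole.

\begin{lemma}\label{lem:surface}
There are a point $e_0\in E\setminus\{v_1,v_2\}$, a smooth function $s\colon E\to[0,m]$ for some $m>s_0$, and a primitive $\beta$ of $\sigma$ on $E\setminus\{e_0\}$, with Liouville field $Z$, such that:
\begin{enumerate}
\item $\Delta=\{s\le s_0\}$ is a disc centered at $e_0$, with a coordinate $\sqrt{2s}\,e^{i\phi}$ in which $\beta=(s-D)\,d\phi$;
\item near $v_1$ we have $\beta=\lambda_1|_E$ and $s=m-t$, and near $v_2$ we have $\beta=\lambda_2|_E$ and $s=m-(D-t)$;
\item on $E\setminus\Int\Delta$ the field $Z$ is gradient-like for $-s$, whose only critical points there are the minima $v_1,v_2$ and one saddle $e_1$.
\end{enumerate}
In particular $Zs\le0$ on $E\setminus\{e_0\}$, with equality only at $v_1$, $v_2$ and $e_1$.
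\end{lemma}

\begin{proof}
Join two $2$-dimensional Weinstein $0$-handles by a Weinstein $1$-handle. This gives a disc $F$ with a Liouville form $\beta$, which we scale so that $F$ has area $2\pi(D-s_0)$. Around the center of each $0$-handle there are polar coordinates with $\beta=\frac12r^2d\vartheta$. By Stokes' theorem, $\bd F$ has an angular coordinate $\phi$ with $\beta|_{\bd F}=(s_0-D)\,d\phi$. The Liouville flow extends it to coordinates $(s,\phi)$ on a collar of $\bd F$, with $s\ge s_0$ and $\beta=(s-D)\,d\phi$. Extend $s$ over $F$ so that $-s$ is a Morse function for the Weinstein structure, equal to $\frac12r^2-m$ near both centers. Now glue on the disc $\Delta=\{s\le s_0\}$, using the same formula for $\beta$ away from its center. The result is a sphere $E'$ of area $2\pi D$.

Choose an orientation-preserving diffeomorphism from $(0,D)\times S^1$ to the complement of the two $0$-handle centers in $E'$, given by $(\frac12r^2,\vartheta)=(t,\psi)$ near one end and by $(\frac12r^2,\vartheta)=(D-t,-\psi)$ near the other. The two area forms agree near the ends and have the same integral. So they differ by the differential of a compactly supported $1$-form, and Moser's argument makes the diffeomorphism area-preserving without changing it near the ends. Use it to pull back $\beta$ and $s$.
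\end{proof}

We also write $s$ for $s\circ\pi$. Define
\begin{equation}\label{eq:global}
y=(1-x/C)\,s,\qquad f=y-x,\qquad \lambda_-=(x-C)\alpha,\qquad\lambda_+=x\alpha+\pi^*\beta .
\end{equation}
The function $f$ extends continuously to $v_3$, with value $-C$. By \eqref{eq:lambdas}, $\lambda_-=\lambda_3$ is a primitive of $\omega$ on $N\setminus E$. By \eqref{eq:omega}, $\lambda_+$ is a primitive of $\omega$ on $\pi^{-1}(E\setminus\{e_0\})$. By \eqref{eq:lambdas} and Lemma~\ref{lem:surface}(2), it equals $\lambda_i$ near $v_i$ for $i=1,2$. The notation in \eqref{eq:global} is justified by the following observation, which is the key to the proof.

\begin{lemma}\label{lem:chart}
There is a symplectomorphism from $\pi^{-1}(\Delta)$ onto the region $\{x<C,\ s\le s_0\}$ of $\C^2$ that carries $x$, $y$, $s$, $f$ and $\lambda_\pm$ to the objects with the same names in Section~\ref{subsec:handles}.
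\end{lemma}

\begin{proof}
Trivialize the bundle over $\Delta$, with fiber coordinate $\sqrt{2x}\,e^{i\theta}$. Then $\alpha-d\theta$ is the pullback of a primitive of $-\sigma/C=-ds\wedge d\phi/C$. Two primitives on a disc differ by an exact form, so we may change the trivialization to get $\alpha=d\theta-(s/C)\,d\phi$. The map
\[
\big(\sqrt{2x}\,e^{i\theta},\ \sqrt{1-x/C}\cdot\sqrt{2s}\,e^{i\phi}\big)=\big(\sqrt{2x}\,e^{i\theta},\ \sqrt{2y}\,e^{i\phi}\big)
\]
is a diffeomorphism onto the stated region, and $s=Cy/(C-x)$. Finally,
\begin{align*}
\lambda_-&=(x-C)\big(d\theta-\tfrac sC\,d\phi\big)=(x-C)\,d\theta+y\,d\phi,\\
\lambda_+&=x\big(d\theta-\tfrac sC\,d\phi\big)+(s-D)\,d\phi=x\,d\theta+(y-D)\,d\phi .\qedhere
\end{align*}
\end{proof}

From now on, $\bd_x$ denotes the radial field in the fibers of $\pi$, and $\widetilde Z$ is the lift of $Z$ annihilated by $dx$ and $\alpha$. By \eqref{eq:omega}, the Liouville fields of $\lambda_\pm$ are
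\[
V_-=(x-C)\,\bd_x,\qquad V_+=x\,\bd_x+\frac{C}{C-x}\,\widetilde Z .
\]
Consequently
\begin{equation}\label{eq:Vf}
V_-f=f+C,\qquad V_+f=-x\,(1+s/C)+Zs\le0 .
\end{equation}

\subsection{Symplectic pants cobordisms}\label{subsec:pants}
By Lemma~\ref{lem:surface}(2),
\[
f=m-\mu_2/a_1-(1+m/C)\mu_3\ \text{ near }v_1,\qquad f=m-\mu_1/a_2-(1+m/C)\mu_3\ \text{ near }v_2 .
\]
Everywhere else $f<m$. So for small $\delta>0$ the sets
\[
U_1\sqcup U_2=\{f\ge m-\delta\},\qquad U_3=\{x\ge C-\delta\}
\]
are quotients of ellipsoids centered at the vertices, and they shrink to the vertices as $\delta\to0$. Let
\[
P=N\setminus\Int(U_1\cup U_2\cup U_3).
\]
By \eqref{eq:radial}, $P$ is a symplectic manifold whose boundary is concave and consists of three standard contact lens spaces. In \cite{EMPR} such a manifold is called a pants cobordism.

\begin{theorem}\label{thm:pants}
For all small $\delta$, the manifold $P$ is obtained from a collar of $\bd U_3$ by attaching one convex-concave $2$-handle and then one concave $3$-handle. The $2$-handle is attached along a regular fiber of the Seifert fibration $\pi\colon\bd U_3\to E$, framed by the nearby fibers. This fiber is the image of the $(a_1,a_2)$ torus knot under $S^3\to S^3/\Z_{a_3}$.
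\end{theorem}

\begin{proof}
Cut $N$ into the three pieces
\[
N_-=\{f\le c_-\},\qquad H=\pi^{-1}(\Delta)\cap\{c_-\le f\le c(s)\},\qquad N_+=\{f\ge c(s)\}.
\]
Since $c(s)=c_-$ outside $\pi^{-1}(\Delta)$, the union $N_-\cup H$ is the closure of $N\setminus N_+$. For small $\delta$ we have $U_3\subset\Int N_-$ and $U_1\cup U_2\subset\Int N_+$.

\emph{The convex piece.} On $E$ we have $f=s\ge0$, so $N_-$ misses $E$ and $\lambda_-$ is defined on all of $N_-$. The flow lines of $V_-$ run radially from $v_3$ to $E$, and $V_-f=f+C>0$ along them. Hence $N_-\setminus\Int U_3$ is a collar of $\bd U_3$, and $\bd N_-$ is convex.

\emph{The handle.} By Lemma~\ref{lem:chart}, $H$ with its forms $\lambda_\pm$ is Gay's handle \eqref{eq:H}, attached to $\bd N_-$ with matching $\lambda_-$. Its attaching circle is $\bd N_-\cap\pi^{-1}(e_0)$. The handle framing is given by the circles on which $s$ and $\phi$ are constant, and these are the nearby fibers. The collar preserves the fibers of $\pi$. In the chart at $v_3$, the fibers in $\bd U_3$ are the orbits of $(z_1,z_2)\mapsto(e^{ia_1\tau}z_1,e^{ia_2\tau}z_2)$.

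\emph{The concave piece.} Put $h=c(s)-f$, so that $N_+=\{h\le0\}$. On $\pi^{-1}(e_0)$ we have $h=c_++x>0$, so $\lambda_+$ is defined near all of $N_+$. Using \eqref{eq:Vf}, $c'\le0$ and $Zs\le0$, we find
\begin{equation}\label{eq:Vh}
V_+h=\frac{C}{C-x}\,c'(s)\,Zs+x\,(1+s/C)-Zs\ \ge\ x+|Zs| .
\end{equation}
The right side vanishes only at $v_1$, $v_2$ and $e_1$, where $h=c_--s<0$. So $V_+$ points out of $N_+$ along its entire boundary. In other words, $\lambda_+$ makes the boundary of $N_-\cup H$ concave.

Near $e_1$ we have $h=c_--s+(1+s/C)\,x$, and $x$ is half the squared norm in the fiber. Thus $e_1$ is a nondegenerate critical point of $h$ with the same index as for $-s$, namely $1$. It is a zero of $V_+$. By Lemma~\ref{lem:surface}(3), the right side of \eqref{eq:Vh} is at least a positive multiple of the squared distance to $e_1$ nearby, so $V_+$ is gradient-like for $h$ there. Finally, $h=c_--m+\delta$ on $\bd U_1\sqcup\bd U_2$. Therefore $N_+\setminus\Int(U_1\cup U_2)$, with $\lambda_+$ and $h$, is a Weinstein cobordism from $\bd U_1\sqcup\bd U_2$ to $\bd N_+$. It has a single critical point, of index $1$. Upside down, it is a concave $3$-handle.
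\end{proof}

\begin{remark}
In order to produce $\lambda_+$, Gay assumes that the attaching circle $K$ is nicely fibered and that its framing is positive \cite[Definitions~1.4 and~1.5]{Gay02}. We did not need these conditions, but they hold. The Reeb field $R$ of $\lambda_-$ on $\bd N_-$ satisfies $\lambda_+(R)=V_+f/V_-f\le0$. So the closed form $\eta=\lambda_--\lambda_+$ has $\eta(R)\ge1$ on $\bd N_-\setminus K$. This manifold has $b_1=1$, so a multiple of $\eta$ defines a fibration over $S^1$ transverse to $R$. Near $K$, with $\ell=-\theta$,
\[
R=\frac{\bd_\phi+\bd_\ell}{C+c_-},\qquad \eta=D\,d\phi+C\,d\ell,\qquad\lambda_-\wedge\eta=(C-x)(D-s)\,d\ell\wedge d\phi .
\]
The first two formulas give Gay's normal form. They show that the page slope is $-C/D$, which is less than the handle framing $0$. The third shows that the characteristic foliation of the pages points towards $K$.
\end{remark}

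\subsection{Closed manifolds for Markov triples}\label{subsec:closed}
Now let $(p_1,p_2,p_3)$ be a Markov triple, let $q_i$ be as in Lemma~\ref{lem:markov}, and take $a_i=p_i^2$.

\begin{proposition}\label{prop:closed}
For all small $\delta$ there is a closed connected symplectic manifold
\[
X=P\cup B_{p_1,q_1}\cup B_{p_2,q_2}\cup B_{p_3,q_3}
\]
in which the three balls are disjoint. It has a symplectic handle decomposition of the form described in Theorem~\ref{thm:main}, and $b_2(X)=1$.
\end{proposition}

\begin{proof}
In the chart at $v_i$, the group $\Z_{p_i^2}$ acts with weights $(p_j^2,p_k^2)$. By Lemma~\ref{lem:markov}, these become $(1,p_iq_i-1)$ after a change of generator. So there is a coorientation-preserving contactomorphism from $\bd B_{p_i,q_i}$ to $\bd U_i$. Scale the Liouville form of $B_{p_i,q_i}$ until its contact form is $g_i\,\lambda_i|_{\bd U_i}$ with $0<g_i<1$. After adding a collar, the Liouville form near $\bd B_{p_i,q_i}$ agrees with $\lambda_i$ near $\bd U_i$. We can therefore glue $B_{p_i,q_i}$ to $P$ in place of $U_i$.

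Start with the Weinstein handles of $B_{p_3,q_3}$, add the two handles of Theorem~\ref{thm:pants}, and finish with the Weinstein handles of $B_{p_1,q_1}$ and $B_{p_2,q_2}$ upside down. This is the required decomposition.

Every handle after $B_{p_3,q_3}$ has index at least $2$, so $X$ is connected and $b_1(X)=0$. Each ball contributes $1$ to the Euler characteristic, and the contributions of the two handles of $P$ cancel. Hence $\chi(X)=3$, and Poincar\'e duality gives $b_2(X)=1$.
\end{proof}

\begin{remark}
The manifold $P$ is the part of the toric orbifold $N$ that lies over a hexagon, obtained by cutting the corners off the moment triangle. So $P$ is toric without any deformation of its symplectic form. This is the picture behind the comparison with almost toric fibrations in \cite[Theorem~1.2]{EMPR}, which we do not pursue here.
\end{remark}

\section{From an immersed sphere to \texorpdfstring{$\cp$}{CP2}}\label{sec:identify}

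An immersed symplectic sphere is \emph{positively immersed} if its only self-intersections are transverse positive double points. We use the following theorem, whose proof relies on holomorphic spheres and not on Seiberg--Witten theory. See also \cite[Chapter~7]{Wen}.

\begin{theorem}[McDuff {\cite[Theorem~1.4]{McD92}, \cite{McD90}}]\label{thm:mcduff}
Suppose that a closed connected symplectic $4$-manifold contains a positively immersed symplectic sphere $S$ with $c_1(S)\ge2$. Then it is symplectomorphic to a blow-up, at zero or more points, of either $(\cp,\kappa\,\omega_{FS})$ for some $\kappa>0$ or a symplectic $S^2$-bundle over a closed surface.
\end{theorem}

\subsection{The image of a line}
The sphere we need exists for all pairwise coprime weights.

\begin{proposition}\label{prop:sphere}
The manifold $N\setminus\{v_1,v_2,v_3\}$ contains a positively immersed symplectic sphere $S$ with $c_1(S)=a_1+a_2+a_3$.
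\end{proposition}

\begin{proof}
Consider the holomorphic map
\[
\Psi\colon\cp\to N,\qquad[u_1:u_2:u_3]\mapsto[u_1^{a_1}:u_2^{a_2}:u_3^{a_3}],
\]
and the line $L=\{u_1+u_2+u_3=0\}$. At each point of $L$ at least two coordinates, say $u_j$ and $u_k$, are nonzero. So $\Psi(L)$ misses the vertices. Near such a point, $u_j/u_k$ is a nonvanishing local coordinate on $L$, and the function $z_j^{a_k}/z_k^{a_j}$ on $N$ pulls back to $(u_j/u_k)^{a_ja_k}$. This has nonzero derivative, so $\Psi|_L$ is an immersion. It is symplectic because $\omega$ is K\"ahler.

Exactly one point of $L$ maps to each curve $\{z_i=0\}$, so all self-intersections lie in the open torus $\{z_1z_2z_3\ne0\}$. Over this torus, $\Psi$ is a covering whose deck group consists of the matrices $g=\operatorname{diag}(\zeta_1,\zeta_2,\zeta_3)$ with $\zeta_i^{a_i}=1$. As the $a_i$ are coprime, only the identity is a scalar matrix, so the lines $gL$ are all distinct. Two branches of $\Psi(L)$ through a point therefore lift to distinct complex lines, and so they meet transversely and positively. There are finitely many such points. A $C^1$-small perturbation separates any multiple points into double points and gives $S$.

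The invariant holomorphic $2$-form on the open torus has no zeros, and it has a simple pole along each curve $\{z_i=0\}$. So the sum of these three curves represents $c_1$ on $N\setminus\{v_1,v_2,v_3\}$. Since $z_i=u_i^{a_i}$, the sphere meets the $i$-th curve with multiplicity $a_i$.
\end{proof}

\subsection{Symplectic embeddings of the rational homology balls}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a_i=p_i^2$, and choose $\delta$ so small that the sphere $S$ of Proposition~\ref{prop:sphere} lies in the interior of $P$. Then $S$ is a positively immersed symplectic sphere in the manifold $X$ of Proposition~\ref{prop:closed}, with
\[
c_1(S)=p_1^2+p_2^2+p_3^2\ge3 .
\]
So Theorem~\ref{thm:mcduff} applies to $X$. The only manifold in its conclusion with $b_2=1$ is $(\cp,\kappa\,\omega_{FS})$. After dividing all forms by $\kappa$, we obtain a symplectomorphism from $X$ to $(\cp,\omega_{FS})$. It carries the three disjoint balls and the handle decomposition of Proposition~\ref{prop:closed} to those required by the theorem.
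\end{proof}

In total, the decomposition has one convex handle of each index $0$, $1$ and $2$, one convex-concave $2$-handle, and concave handles of indices $2,2,3,3,3,4,4$. This agrees with the count in \cite{EMPR}.

\end{document}
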